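\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathscr F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\hh}{\mathfrak h}
\newcommand{\qq}{\mathfrak q}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\pf}{P_{\rm f}}
\newcommand{\mc}{m_{\rm c}}
\newcommand{\ac}{\alpha_{\rm c}}
\newcommand{\lc}{\lambda_{\rm c}}
\newcommand{\vp}{\hat\varphi}
\newcommand{\ms}{\mathsf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\is}{\inf\operatorname{spec}}
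\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The Binding Threshold of the Pauli-Fierz Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a spinless charge in a shallow attractive potential, coupled to the quantized radiation field in dimension $d\ge3$. In the dipole approximation we prove that one critical coupling $\ac$ separates absence from existence of a ground state. This closes the gap $\alpha_-<\alpha_+$ left by Hiroshima, Spohn and Suzuki, and it needs no rescaling of the potential and no infrared regularization. The critical point itself is treated as well. The critical mass turns out to be positive at every coupling; for $d=3$ and integrable potentials it decays as $\alpha^{-10}$. Without the dipole approximation we prove that the critical strength of the potential is positive at every coupling and is of exact order $\alpha^{-2}$ for large $\alpha$.
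\end{abstract}

\section{Introduction}
For $d\ge3$ and a short range potential $V\le0$, the Schr\"odinger operator
\[
H_{\rm p}(m)=-\frac1{2m}\Delta+V
\]
on $L^2(\RR^d)$ has a negative eigenvalue exactly when $m$ exceeds the critical mass $\mc$ given by
\[
\frac1{2\mc}=\big\||V|^{1/2}(-\Delta)^{-1}|V|^{1/2}\big\|.
\]
Coupling the particle to photons, with strength $\alpha$, adds to its inertia. A particle with $m<\mc$ should therefore stay unbound up to some coupling $\ac$ and be bound beyond it. The purpose of this paper is to establish this picture.

In the dipole approximation the effective mass is $m+c_0\alpha^2$, with $c_0$ as in (\ref{c0}). Hiroshima and Spohn \cite{HS} proved binding at large coupling. Hiroshima, Spohn and Suzuki \cite{HSS} showed that there is no ground state for $|\alpha|<\alpha_0=\sqrt{(\mc-m)/c_0}$. Their main result \cite[Theorem 4.2]{HSS} adds that, given $\alpha_+>\alpha_0$, there is a ground state for $|\alpha|>\alpha_+$ once $V$ is replaced by $\kappa^{-2}V(\cdot/\kappa)$ with $\kappa$ large. This requires $V\in C^1$ and an infrared regularization. For any one potential an interval of couplings remains undecided.

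For the full model, without the dipole approximation, Griesemer, Lieb and Loss \cite{GLL} proved that a positive binding energy implies the existence of a ground state. Enhanced binding was obtained for small $\alpha$ in \cite{HVV,CVV}. K\"onenberg and Matte \cite{KM} proved, for every $\alpha\ne0$, that the critical strength of the potential is lowered by some positive amount. Benguria and Vugalter \cite{BV} showed that it tends to the Schr\"odinger value as $\alpha\to0$. We know of no result which excludes binding in the full model at large coupling, or which shows that every shallow well eventually binds. The latter is known for the Nelson model with radial monotone potentials, by work of Betz, Schmidt and Sellke \cite{BSS}. Recently Futakuchi \cite{Fu} proved lower bounds on the effective mass of the full model, among them $m_{\rm eff}\ge c|\alpha|$ in our notation. The true rate in $\alpha$ and the finiteness of $m_{\rm eff}$ at arbitrary coupling are left open there.

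Our first result, Theorem \ref{main}, concerns the dipole approximation. For every potential in the class of \cite{HSS} there is a critical coupling $\ac$, with no ground state for $|\alpha|<\ac$ and a unique one for $|\alpha|>\ac$. At $\ac$ there is no ground state if $d=3,4$, and there is one if $d\ge5$ and $V\in L^{d/4}$. There is also a sharp critical mass $\mc(\alpha)$. It never reaches zero, and for integrable $V$
\[
\mc(\alpha)\sim C_V|\alpha|^{-2(d+2)/(d-2)},\qquad|\alpha|\to\infty,
\]
with an explicit constant. Hence the statement in \cite[Remark 4.5]{HSS}, that a large coupling binds particles of every mass, fails for a fixed potential.

Our second result, Theorem \ref{full}, concerns the full model with potential $\lambda V$. The critical strength $\lc(\alpha)$ lies between two positive multiples of $(1+\alpha^2)^{-1}$. Thus there is a no-binding regime at every coupling, and every well binds at large coupling. The proof also shows that the effective mass is always finite and is of exact order $\alpha^2$.

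The argument for the dipole approximation is a comparison of path measures. The path of a lighter particle is the path of a heavier one plus an independent Gaussian process. Given that process, the heavier particle sees a moving potential, and a moving potential cannot bind more strongly than one at rest. This last step is related to the Pascal principle for moving traps, see \cite{DGRS}. In contrast to the Gaussian correlation method of \cite{BSS}, no symmetry of $V$ is needed. For the full model we bound the total momentum by the energy stored in the phase of the wave function. In the other direction we localize a corrected position of the particle, which moves slowly.

Section 2 fixes the model. Section 3 contains the estimates on binding, first for both models and then for each separately. The main theorems are stated and proved in Section 4, and Section 5 gives examples.

\section{The Pauli-Fierz Hamiltonian}
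Let $d\ge3$ and $\omega(k)=|k|$. The one-photon space is $\hh=\{f\in L^2(\RR^d;\mathbb C^d):k\cdot f(k)=0\}$. Let $\FF$ be the boson Fock space over $\hh$, with vacuum $\Omega$ and creation and annihilation operators $a^*(f)$, $a(f)$. We write $\hf=d\Gamma(\omega)$, $\pf=d\Gamma(k)$ and $N=d\Gamma(1)$. With $e_1,\dots,e_d$ the standard basis of $\RR^d$, the vector potential is
\[
A_i(x)=a^*(e^{-ikx}g_i)+a(e^{-ikx}g_i),\qquad g_i(k)=\frac{\vp(k)}{\sqrt{2\omega(k)}}\Big(e_i-\frac{k_ik}{|k|^2}\Big).
\]
On $L^2(\RR^d)\otimes\FF$ we consider, for $m>0$ and $\alpha\in\RR$,
\begin{equation}\label{H}
H=H_0+V,\qquad H_0=\frac1{2m}\big(p-\alpha A(\theta x)\big)^2+\hf .
\end{equation}
Here $\theta=0$ is the dipole approximation and $\theta=1$ is the full model. Put $h_0=p^2/2$.

\begin{assumption}\label{A1}
The cutoff $\vp\ne0$ is real and rotation invariant, and $\vp/\omega$ and $\sqrt\omega\,\vp$ belong to $L^2(\RR^d)$.
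\end{assumption}
\begin{assumption}\label{A2}
$V\in L^1_{\rm loc}(\RR^d)$, $V\le0$, $V\ne0$, and $|V|^{1/2}h_0^{-1/2}$ is compact.
\end{assumption}
Both assumptions are in force throughout. They are among the hypotheses of \cite[Theorem 4.2]{HSS}, and they allow $\vp(0)\neq0$. We set
\begin{equation}\label{c0}
c_0=\frac{d-1}d\|\vp/\omega\|^2,\qquad c_1=\frac{d-1}d\|\vp\|^2,\qquad\|U\|_*=\big\||U|^{1/2}h_0^{-1/2}\big\|^2 .
\end{equation}
The quantity $\|U\|_*$ is the best constant in $|U|\le\|U\|_*h_0$, and $\mc=1/\|V\|_*$. It is a translation invariant norm, and $\|U\|_*\le C\|U\|_{d/2}$ by the Sobolev inequality. By compactness, $V$ is the limit in this norm of its truncations $V\one_{\{|x|\le n,\,|V|\le n\}}$. Hence it is also a limit of nonpositive functions in $C_c(\RR^d)$.

We use the following known facts; see \cite{Hi02,HH} and \cite[Chapter 3]{HL}.
\begin{proposition}\label{known}
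For $\nu\ge0$, $H_0+\nu N$ is self-adjoint on $D(p^2)\cap D(\hf+\nu N)$. The form domain of $H_0$ is $\QQ=D(|p|)\cap D(\hf^{1/2})$. For $\Psi\in\QQ$ the function $w(x)=\|\Psi(x)\|_\FF$ satisfies $\|\nabla w\|\le\|(p-\alpha A(\theta x))\Psi\|$. In particular
\begin{equation}\label{dia}
|U|\le m\|U\|_*H_0 .
\end{equation}
\end{proposition}
Thus $V$ is infinitesimally form bounded, and $H$ is defined as a form sum. Let
\[
E=\is H,\qquad E_0=\is H_0,\qquad b=E_0-E\ge0,\qquad K=H_0-E_0 .
\]
We call $b$ the binding energy. These energies are continuous in $(m,\alpha)$ and, by (\ref{dia}), in $V$ with respect to $\|\cdot\|_*$. We write $\av B_\Psi=(\Psi,B\Psi)$ in the sense of forms.

We work in the representation in which the electric field is diagonal. Call $f\in\hh$ real if $f(-k)=\overline{f(k)}$. Identify $\FF$ with a Gaussian space $L^2(\mu)$ so that $\Omega=1$ and, for real $f$, $\xi(f)=a(f)+a^*(f)$ is a multiplication operator of variance $\|f\|^2$. Then $a(f)\Psi=(f,\nabla\Psi)_\hh$, where $\nabla$ acting on field variables denotes the Gaussian gradient. We conjugate $H$ by a suitable power of $i^N$, so that $i(p_i-\alpha A_i(\theta x))$ becomes the real first order operator
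\[
D_i=\partial_{x_i}-\alpha\big(a(e^{-i\theta kx}g_i)-a^*(e^{-i\theta kx}g_i)\big).
\]
The form of $H_0$ is then $\qq(\Psi)=\frac1{2m}\|D\Psi\|^2+\|\omega^{1/2}\nabla\Psi\|^2$.

Let $\Psi\in\QQ$ and $R=|\Psi|$. By the chain rule $R\in\QQ$, and there are real $j$ and $J$, vanishing where $R=0$, such that on $\{R>0\}$
\begin{equation}\label{polar}
R^{-1}\overline\Psi D\Psi=DR+ij,\qquad R^{-1}\overline\Psi\nabla\Psi=\nabla R+iJ .
\end{equation}
For every bounded real vector field $u(x)$ this gives
\begin{equation}\label{split}
\frac1{2m}\|(D-iu)\Psi\|^2+\|\omega^{1/2}\nabla\Psi\|^2=\qq(R)+\frac1{2m}\|j-uR\|^2+\|\omega^{1/2}J\|^2 .
\end{equation}
The same holds with $\omega+\nu$ in place of $\omega$. So passing to the modulus does not increase $\av{H+\nu N}$, and a classical vector potential cannot lower $\is(H+\nu N)$.

In particular $e^{-tH_0}$ and $e^{-tH}$ preserve positivity. They even improve it, as was first shown in \cite{Hi00}. Indeed, multiplication by the indicator of an invariant set preserves $\QQ$, so all derivatives of the indicator vanish and the set is trivial. A ground state of $H$ is therefore unique and can be taken strictly positive.

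Finally, $H_0$ commutes with the total momentum $P=p+\theta\pf$. The Lee-Low-Pines transformation $e^{i\theta x\cdot\pf}$ preserves positivity, commutes with $V$ and $N$, and turns $P$ into $p$. In this frame $H_0$ is the direct integral of
\[
H_0(P)=\frac1{2m}\big(P-\theta\pf-\alpha A(0)\big)^2+\hf .
\]
The function $E_0(P)=\is H_0(P)$ is continuous. Since $i\pf$ is a real derivation, (\ref{split}) holds in each fiber, with $P$ in the role of a classical vector potential. As in \cite{Hi07} it follows that
\begin{equation}\label{fiber}
\is(H_0(0)+\nu N)=\is(H_0+\nu N),\qquad\nu\ge0 .
\end{equation}

\section{The binding condition}
\subsection{Estimates common to both models}
In this subsection $\theta\in\{0,1\}$. For $L\ge0$ put
\[
M_L=m+\big(\sqrt{c_0}\,|\alpha|+\theta\sqrt{2L}\big)^2 .
\]
The first lemma is an operator analogue of the complex shift argument of McBryan and Spencer \cite{MS}.

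\begin{lemma}\label{disp}
On the range of $\one(H_0\le L)$ one has $P^2\le2M_LK$.
\end{lemma}
\begin{proof}
Let $\Psi\in\QQ$ be normalized, let $e$ be a unit vector, and write $g=\sum_ie_i'g_i$, where $e_i'$ are the components of $e$. We decompose
\[
P=(p-\alpha A)+\alpha A+\theta\pf
\]
and use (\ref{polar}). All integrals below are over $dx\,d\mu$. The first two terms satisfy
\begin{align*}
|\av{e\cdot(p-\alpha A)}_\Psi|&=\Big|\int R\,e\cdot j\Big|\le\|j\|,\\
|\av{e\cdot A}_\Psi|&=2\Big|\int R\,(e^{-i\theta kx}g,J)_\hh\Big|\le\sqrt{2c_0}\,\|\omega^{1/2}J\|,
\end{align*}
because $\|\omega^{-1/2}g\|^2=c_0/2$. For real $f$ the function $|f(k)|$ is even, so $(f,(e\cdot k)f)_\hh=0$. Hence only the mixed terms contribute to $\av{e\cdot\pf}_\Psi=\int(\nabla R+iJ,(e\cdot k)(\nabla R+iJ))_\hh$, and
\[
|\av{e\cdot\pf}_\Psi|\le2\|\omega^{1/2}\nabla R\|\,\|\omega^{1/2}J\|\le2\sqrt{\qq(\Psi)}\,\|\omega^{1/2}J\| .
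\]
By (\ref{split}) and $\qq(R)\ge E_0$,
\[
\frac1{2m}\|j\|^2+\|\omega^{1/2}J\|^2\le\qq(\Psi)-E_0 .
\]
The Schwarz inequality now gives $\av{e\cdot P}_\Psi^2\le2M_{\qq(\Psi)}(\qq(\Psi)-E_0)$. Let $\Psi$ concentrate at a point $(P',E')$ of the joint spectrum of $P$ and $H_0$. We obtain $P'^2\le2M_{E'}(E'-E_0)$, which is the claim.
\end{proof}

This yields a bound of Birman-Schwinger type.
\begin{lemma}\label{BS}
Let $L>E_0$ and $\delta^2=2M_L(L-E_0)$. Then
\[
|V|\le\Big(M_L\big\||V|^{1/2}h_0^{-1/2}\one(|p|\le\delta)\big\|^2+\frac m{\mc}\,\frac L{L-E_0}\Big)K .
\]
\end{lemma}
\begin{proof}
Work in the Lee-Low-Pines frame and write $\Psi=\Psi_1+\Psi_2$ with $\Psi_1=\one(H_0\le L)\Psi$. By Lemma \ref{disp}, $\Psi_1$ has momentum at most $\delta$ and $\av{h_0}_{\Psi_1}\le M_L\av K_{\Psi_1}$. By (\ref{dia}),
\[
\av{|V|}_{\Psi_2}\le\frac m\mc\av{H_0}_{\Psi_2}\le\frac m\mc\frac L{L-E_0}\av K_{\Psi_2}.
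\]
Add the resulting bounds on $\||V|^{1/2}\Psi_1\|$ and $\||V|^{1/2}\Psi_2\|$ and apply the Schwarz inequality.
\end{proof}

Next we bound the photon number without using any localization of the particle. The combination of the pull-through formula with a diamagnetic inequality appears, for the fiber Hamiltonian, in \cite{HaSi,Fu}.
\begin{lemma}\label{number}
Put $C_N=2dc_0\alpha^2/m$. Then $\is(H+\nu N)\le E+C_N\nu$ for $\nu>0$, and this also holds for $V=0$. Consequently, for each $\epsilon>0$ there is a normalized $\Psi\ge0$ with $\av{H-E}_\Psi\le\epsilon$ and $\av N_\Psi\le C_N+1$. The same is true with $H_0(0)$ and $E_0$ in place of $H$ and $E$.
\end{lemma}
\begin{proof}
By approximation we may take $V$ bounded. Let $H_\nu=H+\nu N$, $E_\nu=\is H_\nu$, $v=(p-\alpha A(\theta x))/m$ and $B_k=H_\nu-E_\nu+\omega(k)+\nu$.

Let $u(x)$ be real and divergence free with $|u|\le1$. By (\ref{split}), $H_\nu\mp tu\cdot v+t^2/2m\ge E_\nu$ for all $t>0$. The choice $t^2=2m(\omega(k)+\nu)$ gives $\pm u\cdot v\le B_k/t$, that is,
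\[
\|B_k^{-1/2}(u\cdot v)B_k^{-1/2}\|\le1/t .
\]
Let $\Psi$ be normalized and in the range of $\one(H_\nu\le E_\nu+\epsilon)$, with $\epsilon\le\nu$. Then
\begin{equation}\label{sumrule}
\|B_k^{-1}(u\cdot v)\Psi\|\le\frac1t\Big(\frac{\epsilon+\omega+\nu}{\omega+\nu}\Big)^{1/2}\le(m\omega(k))^{-1/2}.
\end{equation}
Let $\varepsilon_l(k)$, $l=1,\dots,d-1$, be polarization vectors. Commuting $a(k,l)$ through $H_\nu$ gives the pull-through formula, which up to a constant phase in the last term reads
\[
a(k,l)\Psi=B_k^{-1}a(k,l)(H_\nu-E_\nu)\Psi+\frac{\alpha\vp(k)}{\sqrt{2\omega(k)}}B_k^{-1}e^{-i\theta kx}\varepsilon_l(k)\cdot v\,\Psi .
\]
Apply (\ref{sumrule}) to the real and imaginary parts of $e^{-i\theta kx}\varepsilon_l(k)$, and take the $L^2$ norm in $(k,l)$. We get
\[
\|N^{1/2}\Psi\|\le\nu^{-1}\|N^{1/2}(H_\nu-E_\nu)\Psi\|+C_N^{1/2}.
\]
The first term is $O(\epsilon)$ at fixed $\nu$. Using $\Psi$ as a trial state and letting $\epsilon\to0$, we find $E_{\nu'}\le E_\nu+C_N(\nu'-\nu)$ for $\nu'>\nu$. Since $E_\nu\to E$ as $\nu\to0$, the first claim follows.

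For the second claim take $\nu$ small, choose a normalized vector with $\av{H_\nu}\le E+(C_N+1)\nu$, and pass to its modulus. For the fiber use (\ref{fiber}).
\end{proof}

Positivity converts this bound into the existence of ground states, an idea which goes back to Gross \cite{Gr72}. Let $\Phi\ge0$ be normalized in $L^2(\mu)$. The logarithmic Sobolev inequality \cite{Gr75} states that $\int\Phi^2\log\Phi\,d\mu\le\av N_\Phi$. Jensen's inequality for the measure $\Phi^2d\mu$ then gives
\begin{equation}\label{overlap}
(\Omega,\Phi)\ge\exp\Big(-\int\Phi^2\log\Phi\,d\mu\Big)\ge e^{-\av N_\Phi}.
\end{equation}
For the full model with $d=3$, parts (1) and (3) of the next lemma are due to \cite{HaSi} and \cite{GLL}, under the hypotheses made there.

\begin{lemma}\label{exist}
\begin{itemize}
\item[(1)] $H_0(0)$ has a normalized ground state $\Phi_0\ge0$.
\item[(2)] Suppose that $\Psi_n\ge0$ are normalized, $\av{H-E}_{\Psi_n}\to0$, $\av N_{\Psi_n}\le C$ and $\liminf\av{|V|}_{\Psi_n}>0$. Then $H$ has a ground state.
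\item[(3)] If $b>0$, then $H$ has a ground state.
\end{itemize}
\end{lemma}
\begin{proof}
By weak lower semicontinuity, a nonzero weak limit of a minimizing sequence is a ground state. So (1) follows from Lemma \ref{number} and (\ref{overlap}).

For (2) let $w_n(x)=\|\Psi_n(x)\|_\FF$. This sequence is bounded in $H^1(\RR^d)$. Along a subsequence $w_n\rightharpoonup w$ and $\Psi_n\rightharpoonup\Psi$. By Assumption \ref{A2}, $\int|V|w_n^2\to\int|V|w^2$, so $w\ne0$. For $s>0$ let
\[
S_n=\{x:\av N_{\Psi_n(x)}\le s\,w_n(x)^2\}.
\]
The integral of $w_n^2$ over the complement of $S_n$ is at most $C/s$. By (\ref{overlap}),
\[
(w\otimes\Omega,\Psi_n)\ge e^{-s}\int_{S_n}ww_n\ge e^{-s}\Big(\int ww_n-\|w\|\sqrt{C/s}\Big).
\]
For large $s$ the right side has a positive limit. Hence $\Psi\ne0$.

For (3) take the vectors of Lemma \ref{number}. They satisfy $\av{|V|}=\av K+b-\av{H-E}\ge b-\epsilon$, so (2) applies.
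\end{proof}

\begin{lemma}\label{threshold}
\begin{itemize}
\item[(1)] If $d=3,4$ and $b=0$, then $H$ has no ground state.
\item[(2)] Let $d\ge5$ and $V\in L^{d/4}(\RR^d)$. Suppose that $(m_n,\alpha_n,\lambda_n)\to(m,\alpha,1)$ and that the models with mass $m_n$, coupling $\alpha_n$ and potential $\lambda_nV$ have positive binding energy. Then $H$ has a ground state.
\end{itemize}
\end{lemma}
\begin{proof}
We use the Lee-Low-Pines frame.

(1) Suppose that $\Psi>0$ is a ground state, so that $K\Psi=|V|\Psi$ in the form sense. Let $U\ne0$ be a truncation of $|V|$ and put $F=U\Psi$. The resolvent of $K$ preserves positivity and $(K+\epsilon)\Psi\ge F$. Hence $0\le(K+\epsilon)^{-1}F\le\Psi$ for all $\epsilon>0$. Write $K(P)=H_0(P)-E_0$ and let $\hat F$ be the Fourier transform in $x$. Letting $\epsilon\to0$, we obtain for every $t>0$
\begin{equation}\label{finite}
\int\big\|(K(P)+tP^2)^{-1}\hat F(P)\big\|^2dP\le\|\Psi\|^2 .
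\end{equation}
Since $F\in L^1(\RR^d;\FF)$, the function $\hat F$ is continuous. Moreover $\hat F(0)>0$ almost everywhere, so $(\Phi_0,\hat F(0))>0$. Since $\Phi_0$ is real, $\av{K(P)}_{\Phi_0}=P^2/2m$. Therefore
\[
\big\|tP^2(K(P)+tP^2)^{-1}\Phi_0-\Phi_0\big\|^2\le\frac{\av{K(P)}_{\Phi_0}}{tP^2}=\frac1{2mt}.
\]
Fix $t$ large and take the scalar product with $\Phi_0$ in (\ref{finite}). The integrand is then at least $c|P|^{-4}$ near $P=0$, with $c>0$. This is not integrable for $d\le4$.

(2) Denote the approximating operators by $H_n=H_{0,n}+\lambda_nV$, with ground state energies $E_n$. The operator $T_n=H_{0,n}-E_n$ is boundedly invertible. Choose $\Psi_n$ by Lemma \ref{number}, with $\epsilon_n\to0$ so fast that $r_n=T_n^{-1}(H_n-E_n)\Psi_n\to0$ in norm. Then
\[
\Psi_n=\lambda_nT_n^{-1}|V|\Psi_n+r_n .
\]
We claim that $T_n^{-1}|V|^{1/2}$ is bounded uniformly in $n$. Split at the energy $\is H_{0,n}+1$. The high energy part is bounded by (\ref{dia}). By Lemma \ref{disp} the low energy part has norm at most $C\||p|^{-2}|V|^{1/2}\|$. This is finite for $d\ge5$ and $V\in L^{d/4}$, by the H\"older and Hardy-Littlewood-Sobolev inequalities. The claim follows, and hence $\liminf\av{|V|}_{\Psi_n}>0$. The forms of $H_n$ converge to that of $H$ uniformly on bounded subsets of $\QQ$. So Lemma \ref{exist}(2) applies.
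\end{proof}

\subsection{The case of the dipole approximation}
Let $\theta=0$. It is useful to allow a more general field. Let $\rho$ be a measure on $(0,\infty)$ with $\int(\omega^{-2}+\omega)\,d\rho<\infty$. A \emph{dipole model with data} $(m,\rho)$ is an operator
\[
\frac1{2m}(p-\mathsf A)^2+V+d\Gamma(\omega),\qquad\mathsf A_i=a(h_i)+a^*(h_i),
\]
over any one-photon space, where the $h_i$ are real and
\[
(h_i,e^{-|t|\omega}h_l)=\delta_{il}W(t),\qquad W(t)=\int\frac{e^{-\omega|t|}}{2\omega}\,d\rho(\omega).
\]
For (\ref{H}), $\rho$ is the image of $\alpha^2\frac{d-1}d|\vp(k)|^2dk$ under $k\mapsto|k|$. We define the \emph{mass function}
\[
\ms(s)=m+\int\frac{d\rho(\omega)}{s^2+\omega^2},\qquad M=\ms(0)\ge\ms(s).
\]
For (\ref{H}) one has $M=m+c_0\alpha^2$.

Let $W_T$ be the operator on $L^2[0,T]$ with kernel $W(t-t')$. It has trace $TW(0)$, and $m+W_T$ is the compression to $[0,T]$ of the Fourier multiplier $\ms$. Let $q$ be Brownian motion from $0$ with variance $t/m$ in each coordinate, and put $S_T=\frac12\sum_i\|W_T^{1/2}\dot q_i\|^2$. The Feynman-Kac formula \cite[Chapter 3]{HL} states that, for bounded continuous $V_1,\dots,V_n$ and $\delta=T/n$,
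\begin{multline}\label{FK}
\big(f\otimes\Omega,e^{-\delta(H_0+V_1)}\cdots e^{-\delta(H_0+V_n)}f'\otimes\Omega\big)\\
=\int dx\,\EE\Big[\overline{f(x)}f'(x+q_T)\exp\Big(-S_T-\sum_l\int_{(l-1)\delta}^{l\delta}V_l(x+q_t)dt\Big)\Big].
\end{multline}

Let $G_\sigma$ be the centered Gaussian density on $\RR^d$ with covariance $\sigma^2\one$. By approximation with functions in $C_c$, the norm $\|V*G_\sigma\|_*$ tends to $\|V\|_*$ as $\sigma\to0$ and to $0$ as $\sigma\to\infty$. It is positive and non-increasing in $\sigma$.

\begin{lemma}\label{compare}
\begin{itemize}
\item[(1)] If two dipole models with the same potential satisfy $\ms_1\le\ms_2$, then $b_1\le b_2$.
\item[(2)] If $\displaystyle\sigma^2=\frac1{2\pi}\int_\RR\Big(\frac1{\ms(s)}-\frac1M\Big)\frac{ds}{s^2}<\infty$, then $\displaystyle b\ge-\is\Big(\frac{p^2}{2M}+V*G_\sigma\Big)$.
\end{itemize}
\end{lemma}
\begin{proof}
By continuity we may take $V\in C_c(\RR^d)$. For a bounded operator $C\ge0$ on $L^2[0,T]$, let $X$ be the centered Gaussian process with $X_0=0$ and independent coordinates such that $\int h\,dX_i$ has variance $(h,Ch)$. It has continuous paths. With $f(x)=e^{-x^2}$ put
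\[
I_T(C)=\int dx\,\EE\Big[f(x)f(x+X_T)e^{-\int_0^TV(x+X_t)dt}\Big].
\]
Weighting the law of $q$ by $e^{-S_T}$ produces the process with $C=C_T:=(m+W_T)^{-1}$. The normalizing constant is $Z_T=\det(1+W_T/m)^{-d/2}$. So (\ref{FK}) reads
\[
(f\otimes\Omega,e^{-TH}f\otimes\Omega)=Z_TI_T(C_T).
\]
The left side is $e^{-TE+o(T)}$, because $f\otimes\Omega>0$ and the semigroup preserves positivity. For $V=0$, $I_T(C_T)$ lies between $c(1+T)^{-d/2}$ and $\|f\|^2$, since $C_T\le1/m$. Hence
\begin{equation}\label{rates}
E_0=-\lim_{T\to\infty}T^{-1}\log Z_T,\qquad b=\lim_{T\to\infty}T^{-1}\log I_T(C_T).
\end{equation}

Now let $C\ge C_T$. The process with covariance $C$ has the law of $X+z$, where $X$ and $z$ are independent with covariances $C_T$ and $C-C_T$. Fix the path $z$ and approximate it uniformly by step functions with values $z_l$. By (\ref{FK}), the integral over $x$ and $X$ is the limit of
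\[
Z_T^{-1}\Big(f\otimes\Omega,\prod_le^{-\delta(H_0+V(\cdot+z_l))}f(\cdot+z_T)\otimes\Omega\Big).
\]
Since $H_0$ is translation invariant, each factor in the product has norm $e^{-\delta E}$. Averaging over $z$ gives
\begin{equation}\label{key}
I_T(C)\le\|f\|^2Z_T^{-1}e^{-TE}=e^{Tb+o(T)}\qquad\text{for all }C\ge C_T .
\end{equation}
If $\ms_1\le\ms_2$, then $C_{1,T}\ge C_{2,T}$. So (1) follows from (\ref{rates}) and (\ref{key}).

For (2) let $C$ be the compression of the multiplier $1/\ms$. The compression of an inverse dominates the inverse of the compression, so $C\ge C_T$. The process with covariance $C$ is $M^{-1/2}B_t+Y_t-Y_0$. Here $B$ is standard Brownian motion and $Y$ is an independent stationary Gaussian process with spectral density $s^{-2}(1/\ms(s)-1/M)$. Each $Y_t$ has density $G_\sigma$. Substitute $x\to x+Y_0$ in $I_T(C)$ and apply Jensen's inequality to the average over $Y$. This gives
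\[
I_T(C)\ge e^{-2d\sigma^2}\big(f,e^{-T(p^2/2M+V*G_\sigma)}f\big).
\]
Together with (\ref{key}) this proves (2).
\end{proof}

The next lemma excludes an interval of parameters on which a ground state sits exactly at the threshold.
\begin{lemma}\label{strict}
Suppose that a dipole model with mass function $\ms$ has a ground state. Then every dipole model with the same potential and with mass function at least $\ms(s)+c/(1+s^2)$, for some $c>0$, has positive binding energy.
\end{lemma}
\begin{proof}
Add to the field one $d$-dimensional oscillator $(Q,\Pi)$ of frequency $\eta$:
\[
H'=\frac1{2m}(p-\mathsf A-\sqrt\epsilon\,Q)^2+V+d\Gamma(\omega)+\frac12(\Pi^2+\eta^2Q^2-d\eta).
\]
This is a dipole model with data $(m,\rho+\epsilon\delta_\eta)$. Put $\gamma=\epsilon/2\eta$ and assume $\epsilon\le\eta^2$, so that its mass function is at most $M+1$. Differentiating the logarithm of the determinant along the segment from $W_T$ to $W_T'$ gives
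\[
\log Z_T-\log Z_T'\ge\frac d2\,\frac{\operatorname{tr}(W_T'-W_T)}{M+1}=\frac{dT\gamma}{2(M+1)}.
\]
By (\ref{rates}), $E_0'\ge E_0+d\gamma/(2(M+1))$.

Let $\Psi$ be the normalized ground state and $\Omega'$ the ground state of the oscillator. For $u\in C_c^\infty(\RR^d;\RR^d)$ we use the trial state $e^{i\sqrt\epsilon\,u(x)\cdot Q}\Psi\otimes\Omega'$, a truncated Power-Zienau transformation. The terms linear in $Q$ or $\Pi$ have zero expectation, so
\[
E'\le E+\gamma\Big(\frac1{2m}\sum_{i,l}\av{(\partial_iu_l-\delta_{il})^2}_\Psi+\eta\av{u^2}_\Psi\Big).
\]
Take $u(x)=x\chi(x/r)$ with $\chi\in C_c^\infty$ equal to $1$ near $0$. Choose first $r$ large and then $\eta$ small, so that the bracket is less than $d/(2(M+1))$. Then $b'>b\ge0$. Finally choose $\epsilon$ so small that $\epsilon/(s^2+\eta^2)\le c/(1+s^2)$ for all $s$, and apply Lemma \ref{compare}(1).
\end{proof}

We return to (\ref{H}) and derive two explicit criteria. Let $c_{0,L}$ and $c_{1,L}$ be the constants (\ref{c0}) for the cutoff $\vp\one_{\{1/L\le\omega\le L\}}$. We take $L$ so large that they are positive.
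\begin{lemma}\label{criteria}
Let $\alpha\ne0$, $M=m+c_0\alpha^2$, and
\[
\tau^2=\frac{(c_0\alpha^2/M)^{3/2}}{2|\alpha|\sqrt{c_1m}},\qquad\sigma_L^2=\frac1{2|\alpha|\sqrt{c_{1,L}m}}+\frac{L^3}{2c_{1,L}\alpha^2}.
\]
\begin{itemize}
\item[(1)] If $M\|V*G_\tau\|_*+(1+d/2)\,m\|V\|_*\le1$, then $b=0$.
\item[(2)] If $(m+c_{0,L}\alpha^2)\|V*G_{\sigma_L}\|_*>1$, then $b>0$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Put $k_1=\int d\rho=c_1\alpha^2$, $m_1=\int\omega^{-2}d\rho=c_0\alpha^2$ and $\eta^2=k_1/m_1$. The function $(s^2+\omega^2)^{-1}$ is concave in the variable $\omega^{-2}$. Hence $\ms(s)\le m+k_1/(s^2+\eta^2)$. By Lemma \ref{compare}(1) it suffices to treat the model with data $(m,k_1\delta_\eta)$, in which the field is a single oscillator and $\mathsf A=\sqrt{k_1}\,Q$.

Conjugate by $e^{i\sqrt{k_1}\,x\cdot Q}$ and put $y=-\Pi/\sqrt{k_1}$, $p_y=\sqrt{k_1}\,Q$. Up to a constant the free Hamiltonian becomes
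\[
\tilde H_0=\frac{p^2}{2m}+\frac{p_y^2}{2m_1}+\frac{k_1}2(x-y)^2 .
\]
This is the two-body model used by Feynman for the polaron \cite{Fe}. Let $\beta$ be the frequency of the relative motion, and let $\tilde K=\tilde H_0-d\beta/2\ge0$. Write $\Psi=\Psi_1+\Psi_2$, where $\Psi_1$ is the component in the ground state of the relative motion.

In $\Psi_1$ the distance from $x$ to the center of mass is independent of the center of mass and has density $G_\tau$. Therefore $\av{|V|}_{\Psi_1}\le M\|V*G_\tau\|_*\av{\tilde K}_{\Psi_1}$. On $\Psi_2$ we have $\tilde K\ge\beta$, so
\[
\av{|V|}_{\Psi_2}\le m\|V\|_*\av{\tilde H_0}_{\Psi_2}\le(1+d/2)\,m\|V\|_*\av{\tilde K}_{\Psi_2}.
\]
Combining these as in Lemma \ref{BS} gives $|V|\le\tilde K$, that is, $b=0$.

(2) By Lemma \ref{compare}(1) we may restrict $\rho$ to $[1/L,L]$. With $k_1=c_{1,L}\alpha^2$, the restricted model satisfies
\[
1-\frac{\ms(s)}{\ms(0)}\le\frac{s^2}{s^2+L^{-2}},\qquad\frac1{\ms(s)}\le\frac{s^2+L^2}{ms^2+k_1}.
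\]
So the integrand in Lemma \ref{compare}(2) is at most
\[
\frac1{ms^2+k_1}+\frac{L^2}{k_1(s^2+L^{-2})},
\]
and $\sigma\le\sigma_L$. By hypothesis the Schr\"odinger operator in Lemma \ref{compare}(2) then has negative spectrum.
\end{proof}

\subsection{The case of the full Pauli-Fierz model}
Let $\theta=1$. In this subsection $C$ denotes constants which depend only on $d$, $m$ and $\vp$.

\begin{lemma}\label{self}
$E_0\le C\min(\alpha^2,|\alpha|)$.
\end{lemma}
\begin{proof}
For a real normalized $u(x)$ and a normalized $\Phi\in\FF$ the cross term in the kinetic energy vanishes. Thus
\[
E_0\le\frac1{2m}\Big(\|\nabla u\|^2+\alpha^2\int u(x)^2\|A(x)\Phi\|^2dx\Big)+\av\hf_\Phi .
\]
Taking $\Phi=\Omega$ and spreading out $u$ gives $E_0\le C\alpha^2$.

For $|\alpha|\ge1$ obtain $\Phi$ from $\Omega$ by squeezing the $d$ orthogonal modes $g_i$, so that the variance of each $A_i(0)$ is divided by $|\alpha|$. Then $\av\hf_\Phi\le C|\alpha|$, and no component of the vector potential has larger variance than in the vacuum. Hence
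\[
\|(A_i(x)-A_i(0))\Phi\|\le\|(e^{-ikx}-1)g_i\|\le C|x|,
\]
and $\|A(x)\Phi\|^2\le C(|\alpha|^{-1}+x^2)$. A Gaussian $u$ of width $|\alpha|^{-1/2}$ gives $E_0\le C|\alpha|$.
\end{proof}

We now construct a position variable which moves slowly. Trial states of this general kind were used for lower bounds on effective masses in \cite{LS,Fu}. The second order correction in (\ref{zeta}) below is what produces the order $\alpha^{-2}$.

\begin{lemma}\label{trial}
For $|\alpha|\ge1$ there is an $\RR^d$-valued function $\zeta$ of the field with $\av{\zeta^2}_{\Phi_0}\le C/|\alpha|$ and the following property. For every Schwartz function $\chi$, the vector $\Psi=\chi(x+\zeta)\Phi_0$ in the Lee-Low-Pines frame satisfies
\[
\|\Psi\|=\|\chi\|,\qquad\av K_\Psi\le\frac C{\alpha^2}\|\nabla\chi\|^2 .
\]
\end{lemma}
\begin{proof}
Write $\av\cdot$ for expectations in $\Phi_0$. In this frame
\[
D_i=\partial_{x_i}-iP_{{\rm f},i}-\alpha\big(a(g_i)-a^*(g_i)\big).
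\]
Let $F$ be a smooth function of $x$ and of finitely many $\xi(h)$, where the $h$ are real and compactly supported in $\RR^d\setminus\{0\}$. The commutator $\delta_iF=[D_i,F]$ is a derivation, with
\[
\delta_ix_l=\delta_{il},\qquad\delta_i\xi(h)=\xi(-ik_ih)-2\alpha(g_i,h).
\]
Put $\Gamma(F)=\frac1{2m}\sum_i|\delta_iF|^2+\|\omega^{1/2}\nabla F\|_\hh^2$. For compactly supported $F$, the Leibniz rule and the eigenvalue equation for $\Phi_0$ give
\begin{equation}\label{gst}
\av K_{F\Phi_0}=\int\av{\Gamma(F)}\,dx .
\end{equation}
If $F$ does not depend on $x$, the same identity holds for $K(0)=H_0(0)-E_0$ without the integral. By truncation and closedness of the forms, these identities persist, at least as upper bounds, for the functions $F=\xi(h)$ and $F=\chi(x+\zeta)$ used below.

\emph{Moments.} Let $h,h'$ be as above; for the moment constants may depend on them. We have $\av\hf\le E_0\le C|\alpha|$ and $\|\xi(h)\Phi\|\le C\|(\hf+1)^{1/2}\Phi\|$. Hence $\av{\xi(h)^2}\le C|\alpha|$ and $\av{\Gamma(\xi(h))}\le C\alpha^2$. By (\ref{gst}) in the fiber,
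\[
\|\hf^{1/2}\xi(h)\Phi_0\|^2\le E_0\av{\xi(h)^2}+\av{\Gamma(\xi(h))}\le C\alpha^2 .
\]
We conclude that
\begin{equation}\label{moments}
\av{\xi(h)^2}\le C|\alpha|,\qquad\av{\xi(h')^2\xi(h)^2}\le C\alpha^2 .
\end{equation}

\emph{The variable $\zeta$.} Fix a shell $1/L\le|k|\le L$ on which $\vp$ is not zero. Let $f_l$ be the restriction of $g_l$ to this shell, multiplied by a constant such that $(g_i,f_l)=\delta_{il}$. This is possible by rotation invariance. By parity, $(g_i,k_nf_l)=0$. Define
\[
\eta_l=\frac{\xi(f_l)}{2\alpha},\qquad\eta_{l,n}=\frac{\xi(-ik_nf_l)}{2\alpha},\qquad\eta_{l,ni}=\frac{\xi(-k_nk_if_l)}{2\alpha}.
\]
Then $\delta_i\eta_l=\eta_{l,i}-\delta_{il}$ and $\delta_i\eta_{l,n}=\eta_{l,ni}$. Set
\begin{equation}\label{zeta}
\zeta_l=\eta_l+\sum_n\eta_n\eta_{l,n}.
\end{equation}
In the derivative of $x+\zeta$ the constant and linear terms cancel:
\[
\delta_i(x_l+\zeta_l)=\sum_n\big(\eta_{n,i}\eta_{l,n}+\eta_n\eta_{l,ni}\big).
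\]
By (\ref{moments}) the square of this expression has expectation at most $C\alpha^{-2}$. The field gradient of $\zeta_l$ is $\alpha^{-1}$ times an expression of degree at most one in the $\eta$'s. So $\av{\|\omega^{1/2}\nabla\zeta_l\|^2}\le C\alpha^{-2}$ as well. Also $\av{\zeta^2}\le C/|\alpha|$. Finally
\[
\Gamma(\chi(x+\zeta))\le|(\nabla\chi)(x+\zeta)|^2\sum_l\Gamma(x_l+\zeta_l),
\]
and the sum does not depend on $x$. Integrating first over $x$ in (\ref{gst}) completes the proof.
\end{proof}

\section{Absence and existence of a ground state}
We can now state the main results. Recall that $\alpha_0=\sqrt{(\mc-m)/c_0}$, and put $\gamma_d=\|G_1\|_*$.

\begin{theorem}[Dipole approximation]\label{main}
Suppose Assumptions \ref{A1} and \ref{A2}, and let $\theta=0$.
\begin{itemize}
\item[(1)] For every $m<\mc$ there is $\ac\in[\alpha_0,\infty)$ such that $H$ has no ground state for $|\alpha|<\ac$ and a unique ground state for $|\alpha|>\ac$.
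\item[(2)] For every $\alpha$ there is $\mc(\alpha)>0$ such that $H$ has no ground state for $m<\mc(\alpha)$ and a unique ground state for $m>\mc(\alpha)$. As a function of $|\alpha|$, $\mc(\alpha)$ is continuous and non-increasing, and $\mc(\alpha)+c_0\alpha^2$ is non-decreasing. Moreover $\mc(0)=\mc$, and $\mc(\alpha)\to0$ as $|\alpha|\to\infty$.
\item[(3)] At $|\alpha|=\ac$, and at $m=\mc(\alpha)$, there is no ground state if $d=3,4$. There is a unique ground state if $d\ge5$ and $V\in L^{d/4}(\RR^d)$.
\item[(4)] If $V\in L^1(\RR^d)$, then
\[
\lim_{|\alpha|\to\infty}|\alpha|^{\frac{2(d+2)}{d-2}}\,\mc(\alpha)=\frac1{4c_1}\big(c_0\gamma_d\|V\|_1\big)^{-\frac4{d-2}} .
\]
\end{itemize}
\end{theorem}
\begin{proof}
Write $b=b(m,\alpha)$. This function is continuous, and $b(m,0)=0$ if and only if $m\le\mc$. By Lemma \ref{compare}(1) it is non-decreasing in $m$ and in $|\alpha|$, and
\begin{equation}\label{shift}
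b(m,\alpha)\le b\big(m+c_0(\alpha^2-\alpha'^2),\alpha'\big)\qquad\text{for }|\alpha'|\le|\alpha| .
\end{equation}
Fix $\alpha\ne0$ and let $m\to0$. Then $\tau\to\infty$ while $M$ stays bounded, so $b=0$ for small $m$ by Lemma \ref{criteria}(1). Next fix $m$ and $L$ and let $|\alpha|\to\infty$. Then $\sigma_L\to0$, so $b>0$ for large $|\alpha|$ by Lemma \ref{criteria}(2). Define
\[
\mc(\alpha)=\max\{m:b(m,\alpha)=0\},\qquad\ac=\max\{\alpha\ge0:b(m,\alpha)=0\},
\]
the latter for $m<\mc$. The preceding statements and (\ref{shift}) give $\alpha_0\le\ac<\infty$ and all the properties of the function $\mc(\alpha)$ listed in (2). Its continuity follows from the two monotonicity properties.

Above the critical values $b>0$, and a ground state exists by Lemma \ref{exist}(3). Suppose that a ground state exists at some $|\alpha|<\ac$. Raising $|\alpha|$ to $\ac$ increases the mass function by at least $c/(1+s^2)$ for some $c>0$. Lemma \ref{strict} then gives $b(m,\ac)>0$, a contradiction. The same argument applies to $m<\mc(\alpha)$. This proves (1) and (2). Part (3) is Lemma \ref{threshold}.

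For (4) put $V^\sigma(y)=\sigma^dV(\sigma y)$. By scaling, $\|V*G_\sigma\|_*=\sigma^{2-d}\|V^\sigma*G_1\|_*$. As $\sigma\to\infty$, $V^\sigma*G_1\to-\|V\|_1G_1$ in $L^{d/2}$. Hence
\[
\|V*G_\sigma\|_*=(1+o(1))\,\gamma_d\|V\|_1\sigma^{2-d}.
\]
Let $m=t|\alpha|^{-2(d+2)/(d-2)}$ with $t>0$ fixed. Then $\tau^2\sim(4c_1t)^{-1/2}|\alpha|^{4/(d-2)}$. So the left side in Lemma \ref{criteria}(1) tends to
\[
c_0\gamma_d\|V\|_1(4c_1t)^{(d-2)/4}.
\]
The left side in Lemma \ref{criteria}(2) tends to the same expression with $c_{0,L}$ and $c_{1,L}$ in place of $c_0$ and $c_1$. Since $L$ can be arbitrarily large, (4) follows.
\end{proof}

\begin{theorem}[Full model]\label{full}
Suppose Assumptions \ref{A1} and \ref{A2}, let $\theta=1$, and fix $m>0$. For every $\alpha$ there is $\lc(\alpha)>0$ with the following properties.
\begin{itemize}
\item[(1)] $H_0+\lambda V$ has no ground state for $0\le\lambda<\lc(\alpha)$ and a unique ground state for $\lambda>\lc(\alpha)$. At $\lambda=\lc(\alpha)$ there is none if $d=3,4$, and there is one if $d\ge5$ and $V\in L^{d/4}(\RR^d)$.
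\item[(2)] For all $\alpha$,
\[
\frac\mc{3m+\big(\sqrt{c_0}\,|\alpha|+2\sqrt{E_0}\big)^2}\le\lc(\alpha)\le\frac\mc m,
\]
and $\lc(\alpha)\to\mc/m$ as $\alpha\to0$.
\item[(3)] There is a constant $C$, depending only on $d$, $m$ and $\vp$, such that
\[
\frac\mc{c_0}\le\liminf_{|\alpha|\to\infty}\alpha^2\lc(\alpha)\le\limsup_{|\alpha|\to\infty}\alpha^2\lc(\alpha)\le C\mc .
\]
\end{itemize}
In particular, if $m<\mc$, there are $0<\alpha_-\le\alpha_+<\infty$ such that $H_0+V$ has no ground state for $|\alpha|<\alpha_-$ and a unique ground state for $|\alpha|>\alpha_+$.
\end{theorem}
\begin{proof}
Let $\lc$ be the largest $\lambda$ with $\lambda|V|\le K$. Letting $L\downarrow2E_0$ in Lemma \ref{BS} gives the lower bound in (2). By (\ref{gst}), the trial state $\chi(x)\Phi_0$ has $\av K=\|\nabla\chi\|^2/2m$. This gives the upper bound.

For the limit $\alpha\to0$, first obtained in \cite{BV}, take $L=E_0+|\alpha|$ in Lemma \ref{BS}. By Lemma \ref{self}, $L/(L-E_0)\to1$, $M_L\to m$ and $\delta\to0$. The first term in Lemma \ref{BS} then tends to zero by compactness. This proves (2).

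For $\lambda>\lc$ the binding energy is positive and Lemma \ref{exist}(3) applies. For $\lambda<\lc$ it is zero and $K+\lambda V\ge(1-\lambda/\lc)K$. A ground state $\Psi$ would therefore satisfy $K\Psi=0$. Lemma \ref{disp} would give $P\Psi=0$, which is impossible because $P$ has no eigenvectors. The case $\lambda=\lc$ is Lemma \ref{threshold}. This proves (1).

The first inequality in (3) follows from (2) and Lemma \ref{self}. For the last one take $\chi\in C_c^\infty(\RR^d)$ and $\Psi$ as in Lemma \ref{trial}. The function
\[
z\mapsto\int|V(x)||\chi(x+z)|^2dx
\]
is continuous and nonnegative. As $|\alpha|\to\infty$, $\zeta\to0$ in probability with respect to $\Phi_0^2d\mu$. Hence $\liminf\av{|V|}_\Psi\ge\int|V||\chi|^2$. Since $\lc\av{|V|}_\Psi\le\av K_\Psi\le C\alpha^{-2}\|\nabla\chi\|^2$, optimizing over $\chi$ gives (3).
\end{proof}

\begin{corollary}\label{mass}
In the full model, for all $\alpha$ and $P$,
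\[
E_0(P)-E_0\ge\frac{P^2}{2m+2\big(\sqrt{c_0}\,|\alpha|+\sqrt{2E_0(P)}\big)^2}.
\]
For $|\alpha|\ge1$ one also has $E_0(P)-E_0\le CP^2/\alpha^2$. Hence, as $P\to0$, every limit point $m_{\rm eff}$ of $P^2/(2(E_0(P)-E_0))$ is finite, and for $|\alpha|\ge1$
\[
c\,\alpha^2\le m_{\rm eff}\le c_0\alpha^2+C|\alpha|^{3/2}.
\]
The constants $c,C>0$ depend only on $d$, $m$ and $\vp$.
\end{corollary}
\begin{proof}
The point $(P,E_0(P))$ lies in the joint spectrum of the total momentum and $H_0$. So the lower bound follows from Lemma \ref{disp}. The vector in Lemma \ref{trial} has fiber components $\hat\chi(P)e^{iP\cdot\zeta}\Phi_0$. Concentrating $\hat\chi$ at a point gives the upper bound. The last claim uses Lemma \ref{self}.
\end{proof}

\begin{remark}[Small bare mass]
In \cite[Remarks 4.4 and 4.5]{HSS} an upper bound $\mc(\alpha)\le m_\epsilon-c_0\alpha^2$ is stated, with a constant $m_\epsilon$, and binding for all $m>0$ at large coupling is deduced. The scaling parameter $\kappa$ behind that bound depends on $m$. Theorem \ref{main}(2) shows that this dependence cannot be removed. The reason is visible in Lemma \ref{criteria}. As $m\to0$ the particle oscillates about the center of mass with amplitude $\tau\to\infty$, while the total mass stays bounded.
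\end{remark}

\begin{remark}[What remains open]
It is asked in \cite[Remark 4.5]{HSS} whether, in the full model, a large coupling binds particles of arbitrary mass. Theorem \ref{full} gives a positive answer for each fixed $m$, but our $\alpha_+$ depends on $m$. We do not know whether it can be chosen independently of $m$. The two models may well differ here, since by \cite{Fu} the effective mass of the full model with $d=3$ and a sharp cutoff diverges as $m\to0$. We have also not proved that $\lc(\alpha)$ is monotone. So in the full model the transition is shown to be sharp in $\lambda$, but not in $\alpha$.
\end{remark}

\section{Examples of external potentials}
Assumption \ref{A2} holds for every nonzero $V\le0$ in $L^{d/2}(\RR^d)$, and for $d=3$ in the Rollnik class; see \cite[Section 5]{HSS}. No continuity or symmetry of $V$ is needed.

\begin{example}[A square well]
Let $d=3$ and $V=-V_0\one_{\{|x|\le r\}}$, so that $\mc=\pi^2/(8V_0r^2)$. In the dipole approximation $H$ has a ground state if and only if $m>\mc(\alpha)$, and
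\[
\mc(\alpha)\sim\frac1{4c_1}\Big(\frac3{4\pi c_0\gamma_3V_0r^3}\Big)^4\alpha^{-10},\qquad|\alpha|\to\infty .
\]
In the full model a ground state exists if and only if $V_0$ exceeds a critical depth. For fixed $m$ and $r$ this depth lies between two positive multiples of $(1+\alpha^2)^{-1}$. Both statements hold for the sharp cutoff $\vp=(2\pi)^{-3/2}\one_{\{|k|\le\Lambda\}}$, which the infrared conditions of \cite{HSS} exclude.
\end{example}

\begin{example}[Scaled potentials]
Let $\theta=0$, $m<\mc$ and $V_\kappa=\kappa^{-2}V(\cdot/\kappa)$. Then $\|V_\kappa\|_*=\|V\|_*$, and
\[
\|V_\kappa*G_\sigma\|_*=\|V*G_{\sigma/\kappa}\|_*\to1/\mc\qquad\text{as }\kappa\to\infty .
\]
Given $\alpha>\alpha_0$, choose $L$ with $m+c_{0,L}\alpha^2>\mc$. By Lemma \ref{criteria}(2), $V_\kappa$ binds at this $\alpha$ for all large $\kappa$. Hence the critical coupling of $V_\kappa$ tends to $\alpha_0$. Together with Theorem \ref{main}(1), this recovers \cite[Theorem 4.2]{HSS} under Assumptions \ref{A1} and \ref{A2} alone.
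\end{example}

\end{document}
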